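# On Coverability and Selective Unboundedness of Unordered Data Petri Nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an unordered data Petri net, tokens carry data that transitions compare for equality. Coverability for these nets is known to be Ackermann-hard and to belong to the double-Ackermann class $\mathbf F_{\omega\cdot2}$. For place boundedness, the known upper bound is hyper-Ackermannian. We close both gaps: coverability, termination, boundedness, place boundedness and simultaneous unboundedness are all $\mathbf F_{\omega\cdot2}$-complete. The upper bound extends Demri's analysis of selective unboundedness to infinitely many interchangeable counters. The lower bound shows that a net without fresh name creation can manufacture all the fresh names needed to decide coverability for a net that has it.

## 1 Introduction

**Nets with data.** Unordered data Petri nets (UDPN) let each token carry a value from an infinite domain [10, 5]. A transition may require values to be equal or different, but it cannot require a value to be new. Adding that ability gives $\nu$-Petri nets ($\nu$PN) [15], for which coverability is $\mathbf F_{\omega\cdot2}$-complete [11]. This upper bound is inherited by UDPN. The lower bound is not, because it uses new names to reset counters. Coverability for UDPN was shown nonelementary in [10] and Ackermann-hard in [12]. To our knowledge, the gap between $\mathbf F_\omega$ and $\mathbf F_{\omega\cdot2}$ has remained open since.

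**Selective unboundedness.** Asking whether a chosen place is bounded is undecidable for $\nu$PN [15]. For UDPN it is decidable with coverability trees, whose size can be hyper-Ackermannian [5]. The best upper bounds we know for termination and boundedness are hyper-Ackermannian too [14, 5].

Without data, Demri [3] showed how to avoid the tree. Unboundedness of chosen places is witnessed by a sequence of loops, each of which may decrease only the counters pumped by earlier loops. Rackoff's technique [13] then shortens the witness, provided one distinguishes pumped counters from counters that are merely large. A UDPN has a counter for every place and every datum, so neither the dimension nor the number of loops is bounded in advance.

**Our contribution.** We prove the following.

1. Witnesses of Demri's form characterize simultaneous unboundedness of UDPN (Lemma 3.2).
2. For a net of size $n$ with $d$ places, witnesses of length $F_{\omega+4d+O(1)}(n)$ suffice, whatever the initial marking (Theorem 4.4).
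3. Coverability for $\nu$PN reduces in elementary time to coverability for terminating UDPN (Theorem 5.3).
4. Coverability, termination, boundedness, place boundedness and simultaneous unboundedness of UDPN are $\mathbf F_{\omega\cdot2}$-complete (Theorem 6.1).

Several ingredients come from earlier work. Lemma 3.2 reworks the acceleration argument of [5]. In Section 4, Demri's induction on the dimension is replaced by a descent on sets of abundant vectors, an idea from the coverability analysis of [11]. Linear algebra modulo permutations of data appears in [6, 7]. Section 5 uses resets by change of name [15], counter bootstrapping [9, 12], and zero tests verified by one final count [1, 2, 8].

The two main new steps are the shortening of loops that involve unboundedly many data (Lemma 4.2) and the choice of yardstick in the lower bound. There, the net runs the backward coverability algorithm on a $\nu$PN, and a marking found in one iteration certifies the zero tests of the next.

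## 2 Preliminaries

### 2.1 Nets and decision problems

**Markings.** Fix an infinite set $\mathbb D$ of data and a set $[1,d]$ of places. A *counter* is a pair $(a,i)\in\mathbb D\times[1,d]$. An *$\omega$-marking* $x$ maps counters to $\mathbb N_\omega=\mathbb N\cup\{\omega\}$ and is zero almost everywhere. It is a *marking* if $\omega$ does not occur.

We write $x(a)\in\mathbb N_\omega^d$ for the vector of the datum $a$, and $\mathrm{supp}(x)$ for the set of data with a nonzero vector. Sum and order are pointwise, with $\omega\pm m=\omega$. To *restrict* $x$ to a set of data is to set all other vectors to zero. To *cap* $x$ at $\tau$ is to lower every finite entry above $\tau$ to $\tau$.

A *renaming* $\theta$ is a permutation of $\mathbb D$, acting by $(\theta x)(\theta a)=x(a)$. We write $x\sqsubseteq y$ if $\theta x\le y$ for some $\theta$. By Higman's lemma this is a well-quasi-order (wqo).

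**Nets.** A UDPN is a finite set of *transitions* $(u,v)$, where $u$ and $v$ are markings. An *instance* $(\theta u,\theta v)$ has *effect* $\theta v-\theta u$. It gives a *step* $x\to x-\theta u+\theta v$ whenever $\theta u\le x$. A *run* is a sequence of steps. In a $\nu$PN, the data that occur in $v$ but not in $u$ must in addition be instantiated outside $\mathrm{supp}(x)$.

The *size* $n\ge3$ bounds $d$, the number of transitions, and the number of tokens in each transition.

**Problems.** Given a net and an initial marking $x_0$:

- *Coverability* asks whether a given marking $m$ satisfies $m\sqsubseteq x$ for some reachable $x$.
- *Termination* asks whether all runs are finite.
- *Simultaneous unboundedness* of a set $P$ of places asks whether, for every $b$, some reachable marking has at least $b$ tokens in each place of $P$.
- *Place boundedness* is the complement of the case $|P|=1$. *Boundedness* asks whether all places are bounded.

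### 2.2 Complexity classes and two tools

Let $F_0(y)=y+1$, $F_{\alpha+1}(y)=F_\alpha^{y+1}(y)$, $F_\omega(y)=F_{y+1}(y)$ and $F_{\omega\cdot2}(y)=F_{\omega+y+1}(y)$. The class $\mathbf F_{\omega\cdot2}$ consists of the problems solvable in time $F_{\omega\cdot2}(p(n))$, where $p$ is computable in time $F_{\omega+c}$ for some constant $c$. It is closed under complement and elementary reductions, and it absorbs elementary overheads [16].

**Theorem 2.1** [11]. Coverability for $\nu$PN is $\mathbf F_{\omega\cdot2}$-complete.

**Lemma 2.2.** Take a closed walk in a finite graph whose edges have integer vector weights. Some closed walk from the same vertex uses exactly the same set of edges, has a total weight with the same sign in every component, and has length at most exponential in the size of the graph.

*Proof.* Consider the linear system expressing flow conservation, multiplicity at least $1$ on the used edges and $0$ elsewhere, and total weight $=0$, $\ge1$ or $\le-1$ in each component, as in the given walk. It is feasible, so it has a rational solution of polynomial size. Clear denominators and take an Euler circuit. ∎

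A sequence is *bad* if $v_i\not\le v_j$ whenever $i<j$. For a function $g$, put $g_0=g$ and $g_{r+1}(y)=g_r^{y+1}(y)$. We need a weak form of the length function theorem of [4].

**Lemma 2.3.** Let $g$ be strictly increasing with $g(y)>y^2$, and let $y\ge m\ge1$. If $v_0,\dots,v_{\ell-1}\in\mathbb N^m$ is bad and the entries of $v_i$ are below $y_i=g^i(y)$, then $y_\ell\le g_{2m}(y)$.

*Proof.* We cover the vectors that can still extend the sequence by $a_r$ copies of $\mathbb N^r$ for each $r\le m$, each obtained by fixing $m-r$ coordinates. We start with $\mathbb N^m$ alone. Reading $v_i$ replaces a copy that contains it, of dimension $r$ say, by at most $my_i$ copies of dimension $r-1$ (none if $r=0$).

Put $G_0=g$, $G_{r+1}(z)=G_r^{mz+1}(z)$ and $\Phi_i=G_m^{a_m}\cdots G_0^{a_0}(y_i)$. Then $\Phi_{i+1}\le\Phi_i$. For $r=0$ this is clear. For $r>0$, let $a=a_0+\dots+a_{r-1}$ and $z=G_{r-1}^{a_{r-1}}\cdots G_0^{a_0}(y_i)\ge y_i+a$. The subterm $G_r(z)$ is replaced by a value at most $G_{r-1}^{a+my_i+1}(y_i)\le G_r(z)$.

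Hence $y_\ell\le G_m(y)$. Finally, $G_r\le g_{2r}$ on arguments at least $m$, by induction on $r$. ∎

## 3 Witnesses for Simultaneous Unboundedness

In this section and the next, we fix a UDPN and a set $P$ of places.

### 3.1 Derivations

A *loop* at an $\omega$-marking $x$ is a sequence $\sigma$ of instances that forms a run from $x$ to some $y\ge x$. Its effect may be negative on the counters that are $\omega$ in $x$. *Accelerating* $\sigma$ leads from $x$ to the $\omega$-marking $x^\sigma$, obtained by setting to $\omega$ the counters on which the effect is positive.

A *derivation* $x\Rightarrow^*y$ is a sequence of steps and accelerations. Its *cost* counts $1$ for a step and $|\sigma|$ for an acceleration. Let $\mathrm{cost}(x)\in\mathbb N\cup\{\infty\}$ be the least cost of a derivation from $x$ to an $\omega$-marking with an $\omega$ in every place of $P$. Such a derivation is the counterpart of the pseudo-runs of [3]. Put $\tau_k=(k+1)n$.

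**Lemma 3.1.**

(a) If $x\Rightarrow^*y$, then $\theta x\Rightarrow^*\theta y$ and $x+z\Rightarrow^*y+z$ at the same cost. Hence $x\sqsubseteq x'$ implies $\mathrm{cost}(x')\le\mathrm{cost}(x)$.

(b) If $x\Rightarrow^*y$ and $m\le y$ is a marking, then some run leads from $x$ to some $y'\ge m$.

(c) If $\mathrm{cost}(x)\le k$, this remains true after restricting $x$ to at most $\tau_k$ suitable data and capping at $\tau_k$.

*Proof.* Part (a) is immediate.

For (b), work backwards along the derivation. A marking below $x^\sigma$ is dominated after enough repetitions of $\sigma$ from $x$. These repetitions use finitely many tokens, so they can start from a marking below $x$. Steps are treated likewise.

For (c), keep the at most $kn$ data touched by the derivation, and at most $d$ data carrying the required $\omega$'s. The derivation needs at most $kn$ tokens from any finite counter. ∎

### 3.2 Completeness of derivations

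A *reservoir* is a downward-closed set $S\subseteq\mathbb N_\omega^d$ containing $\vec0$. It stands for vectors available on arbitrarily many data. The *$S$-core* of $x$ is its restriction to the data $a$ with $x(a)\notin S$.

**Lemma 3.2.** $P$ is simultaneously unbounded from a marking $x_0$ iff $\mathrm{cost}(x_0)<\infty$.

*Proof.* Sufficiency follows from Lemma 3.1(b). Assume now that $P$ is simultaneously unbounded.

**Setting.** The *type* of a datum is the set of places where it has $\omega$. Types never shrink along a derivation. Let $\mathcal V$ be a nonempty family of sets of places, closed under subsets. A *supply* is an $\omega$-marking with entries in $\{0,\omega\}$ and all types in $\mathcal V$. In a sum $x+s$ with a supply $s$, the supports are always taken disjoint. We call the pair $(x,\mathcal V)$:

- *derivable* if, for every supply $s$, we have $x+s\sqsubseteq y$ for some $y$ with $x_0\Rightarrow^*y$;
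- *unbounded* if, for every $b$, some run from some $x+s$ reaches at least $b$ tokens in each place of $P$;
- *live* if it is both.

The pair $(x_0,\{\emptyset\})$ is live. Fix $\mathcal V$ maximal such that some $(x,\mathcal V)$ is live. Take cores with respect to the reservoir of vectors whose nonzero positions form a set in $\mathcal V$. Passing to the core affects neither property, so we speak of derivable and live cores, always up to renaming.

For cores, write $x\twoheadrightarrow y$ if $y$ is a restriction of an $\omega$-marking derived from some $x+s$. This relation is transitive and preserves derivability, since data outside a core can be renamed apart. Write $x\preceq y$ if there is an injection $\varphi:\mathrm{supp}(x)\to\mathrm{supp}(y)$ such that $x(a)\le y(\varphi a)$, with equal types, for all $a$. This is a wqo.

**Claim.** Suppose $x$ is live, $x\twoheadrightarrow y$, $x\preceq y$, and $y$ is not a renaming of $x$. Then $x\twoheadrightarrow x'$ for some $x'\ge x$ with the same support and more $\omega$'s.

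Let $z=x+s\Rightarrow^*z'$, where $y$ is a restriction of $z'$. We extend $\varphi$ to a permutation $\pi$ of $\mathrm{supp}(z)\cup\mathrm{supp}(y)$. For $c\notin\mathrm{supp}(x)$, let $\pi c$ be the first element of $c,\varphi^{-1}c,\varphi^{-2}c,\dots$ that is outside the image of $\varphi$. Each element of this chain has, in $z'$, a type containing the type of $c$ in $z$, because $\varphi$ preserves types and derivations only enlarge them. As $z(c)$ has entries in $\{0,\omega\}$, we get $\pi z\le z'$.

Since $y$ is not a renaming of $x$, one of two cases occurs.

1. Some $b\in\mathrm{supp}(y)$ is outside the image of $\varphi$. Let $u$ have one token with datum $b$ in each place where $y(b)$ is nonzero. These places form a set $V\notin\mathcal V$.
2. Some finite counter satisfies $x(a,i)<y(\varphi a,i)$. Let $u$ be a single token on $(\varphi a,i)$.

In both cases $z'\ge\pi z+u$. Let $r$ be the order of $\pi$. Compose the derivation with its renamings by $\pi,\dots,\pi^{r-1}$. The result leads from $z$ to an $\omega$-marking above $z+\pi^{-1}u$. Apply Lemma 3.1(b) to the counters that are finite in $z$: some run does the same. This run is a loop at $z$, and accelerating it puts $\omega$ on the counters of $\pi^{-1}u$.

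In case 1, the datum $\pi^{-1}b\notin\mathrm{supp}(x)$ acquires a type containing $V$, while $x$ is retained. We can repeat this with disjoint copies of the data outside $\mathrm{supp}(x)$. So $(x,\mathcal V\cup2^V)$ is live, contradicting maximality. In case 2, restrict the result to $\mathrm{supp}(x)$. This proves the claim.

**Conclusion.** Call a live core $x$ *saturated* if there is no $y$ as in the claim. Iterating the claim, every live core $x$ has a saturated $\mathrm{sat}(x)\ge x$ with $x\twoheadrightarrow\mathrm{sat}(x)$.

Build a graph starting from one saturated core. For a node $x$ and a step from some $x+s$, let $y$ be the core of the result. There are finitely many such $y$. If $y$ is live, add an edge to $\mathrm{sat}(y)$. Otherwise call $y$ an *exit*; it is derivable, hence not unbounded. An infinite simple path would contain distinct nodes with $x\twoheadrightarrow y$ and $x\preceq y$, contradicting saturation. By König's lemma there are finitely many nodes and exits.

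Suppose $\mathrm{cost}(x_0)=\infty$. Then for each node $x$, some place of $P$ has no $\omega$ in $x$ and belongs to no set of $\mathcal V$. The number of tokens of $x+s$ in that place does not depend on $s$. Any run from the first node plus a supply stays dominated by nodes plus supplies, until it is dominated by an exit plus a supply. The finitely many nodes and exits therefore give a single $b$ such that no such run has $b$ tokens in every place of $P$. This contradicts liveness of the first node. ∎

## 4 $\mathbf F_{\omega\cdot2}$ Upper Bound

Let $U$ be the set of $\omega$-markings of finite cost. Throughout this section $k\ge n$.

### 4.1 Approximating markings by reservoirs

Let $H(S,k)$ be the set of $x$ such that $\mathrm{cost}(x+s)>k$ for every $\omega$-marking $s$ whose support is disjoint from that of $x$ and whose vectors lie in $S$. By Lemma 3.1:

- $H(S,k)$ is downward closed for $\sqsubseteq$, and it shrinks as $S$ or $k$ grows;
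- membership of $x$ depends only on the $S$-core of $x$, and is unaffected by capping at $\tau_k$.

A reservoir $S$ is *$k$-critical* if $U\cap H(S,k)\neq\emptyset$. Adding to $S$ all vectors whose cap at $\tau_k$ lies in $S$ does not change $H(S,k)$, and only finitely many reservoirs arise in this way. So every $k$-critical reservoir is contained in a maximal one. Moreover, membership in a maximal one is unaffected by capping at $\tau_k$.

**Lemma 4.1.** If $S$ is a maximal $k$-critical reservoir and $x\in U\cap H(S,k)$, then the $S$-core of $x$ has fewer than $N_k=\tau_k(\tau_k+2)^d$ data.

*Proof.* Otherwise $\tau_k$ data of the core have the same capped vector $v\notin S$. Let $S'$ be $S$ together with all vectors below $v$.

Suppose $\mathrm{cost}(x+s)\le k$ with $s$ over $S'$. By Lemma 3.1(c), at most $\tau_k$ data of $x+s$ matter. Those that come from $s$ and lie outside $S$ can therefore be replaced by unused data among our $\tau_k$ data of $x$. This contradicts $x\in H(S,k)$. So $x\in H(S',k)$, and $S$ is not maximal. ∎

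### 4.2 Shortening loops

The next lemma plays the role of Lemmas 4.2 and 4.3 of [3].

**Lemma 4.2.** There is an increasing elementary function $E$, independent of the net, with the following property. If $S$ is a maximal $k$-critical reservoir that is also $j$-critical, where $j\ge k$, then $H(S,E(j))\subsetneq H(S,j)$.

*Proof.* Write $H=H(S,j)$ and $\tau=\tau_j$. We may assume $H(S,j+1)=H$, since otherwise we are done. Then $H$ is closed under steps.

Take an element of $U\cap H$ and a derivation witnessing its finite cost. The derivation eventually leaves $H$, necessarily by an acceleration. So there are $z\in U\cap H$ and a loop $\sigma$ at $z$ with $z^\sigma\notin H$. Choose $s$ over $S$ with $\mathrm{cost}(z^\sigma+s)\le j$. *Mark* the at most $\tau$ data of $z^\sigma$ that Lemma 3.1(c) retains.

**Step 1: separating large counters from small ones.** A finite counter of $z$ is *large* if it exceeds $\tau$ somewhere on the run $\sigma\sigma\sigma\cdots$ from $z$. Otherwise it is *small*, and $\sigma$ has effect zero on it.

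For each of the finitely many large counters in turn, follow that run until the counter exceeds $\tau$, add $\tau+1$ tokens to it, and finish the current copy of $\sigma$. Neither the steps nor the additions leave $H$. We obtain $z^\sharp\ge z$ such that large counters stay above $\tau$ on the run $\sigma$ from $z^\sharp$.

All $\omega$-markings on this run are in $H$. They are also in $U$, because the run ends above $z$. By Lemma 4.1, each has fewer than $N_k$ data outside $S$.

The *state* of a datum is its vector capped at $\tau+1$. The state determines membership in $S$. A step changes only the small entries of a state, and $\sigma$ returns every datum to its initial state.

**Step 2: a finite graph.** Call a datum *named* if it is marked or belongs to the $S$-core of $z^\sharp$. Call the other data touched by $\sigma$ *anonymous*. An anonymous datum *rests* when its state is in $S$, as is the case at the beginning and end of $\sigma$. The *label* of a named datum is its name. The label of an anonymous datum is the latest state in which it rested.

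The *picture* at a point of the run is the multiset of pairs (label, state) of the data that are named or not resting. It has at most $\tau+2N_k$ elements. Each step of $\sigma$ gives an edge between pictures. The edge records the transition and, for each datum involved, its pair before and after the step. Thus $\sigma$ induces a closed walk in a graph whose size is elementary in $j$.

Let $R$ be the set of resting states that occur. Let $\sim$ be the least equivalence on $R$ such that $o\sim o'$ whenever an edge changes a label from $o$ to $o'$. Each named datum forms a *class* by itself, and anonymous data are put into classes according to the $\sim$-class of their label. A datum never changes class. All data of a class have the same small, large and $\omega$ positions.

Give each edge the following weights:

- for each $o\in R$, the change in the number of data resting in $o$;
- for each class $\kappa$ and place $i$, the total effect on place $i$ of the data of $\kappa$.

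On our closed walk, the weights of the first kind sum to zero. Those of the second kind sum to a nonnegative number at every position that is not $\omega$. Lemma 2.2 gives a closed walk $\gamma$ with the same initial picture, edges and signs, whose length $\ell$ is elementary in $j$.

**Step 3: assigning data.** Let $A$ consist of the named data and, for each $o\in R$, of $\ell n+1$ new anonymous data resting in $o$. Let $w_0$ be this initial assignment of pairs (label, state) to $A$.

Follow $\gamma$, choosing at each edge distinct data with the required pairs. Named and nonresting data are provided by the picture. For resting data we take previously unused ones, which leaves an untouched *spare* datum in every $o\in R$. We get a path $\rho$ of assignments from $w_0$ to some $w_1$.

In $w_1$ all anonymous data rest, with as many in each $o$ as in $w_0$. Hence $w_1=\pi w_0$ for some $\pi$ in the group $\Gamma$ of class-preserving permutations of $A$.

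**Step 4: averaging.** So far only the total effect on each class is under control. Consider the multigraph formed by the paths $g\rho$ for $g\in\Gamma$. It is balanced, because $g\rho$ leads from $gw_0$ to $g\pi w_0$ and $g\mapsto g\pi$ is a bijection of $\Gamma$.

It is also connected. The permutations that preserve the component of $\rho$ form a subgroup of $\Gamma$. If a datum rests in $o$ at some point of $\rho$, then swapping it with the spare of $o$ fixes that point, so this transposition is in the subgroup. Every anonymous datum rests initially. For each pair $o,o'$ generating $\sim$, the corresponding edge occurs in $\gamma$, so some datum rests in $o$ and later in $o'$. These transpositions therefore connect each class, and they generate $\Gamma$.

Let $\sigma^*$ be an Euler circuit from $w_0$. Its length is at most $|A|!\,\ell$. Its effect on a counter $(a,i)$ with $a\in\kappa$ is $|\Gamma|/|\kappa|$ times the total weight of $\gamma$ for $(\kappa,i)$. This is nonnegative at all finite positions. It is positive on every named counter on which $\sigma$ has a positive effect.

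**Step 5: conclusion.** Let $z^*$ have the states given by $w_0$, with large entries equal to $\tau+1+n|\sigma^*|$. Then $\sigma^*$ is a loop at $z^*$. The $S$-cores of $z^*$ and $z^\sharp$ agree after capping at $\tau$, so $z^*\in H$.

On the marked data, $(z^*)^{\sigma^*}$ dominates $z^\sigma$ capped at $\tau$. After renaming $s$ apart, we get $\mathrm{cost}(z^*+s)\le|\sigma^*|+j$. This bound is elementary in $j$. ∎

### 4.3 Bounding the cost of witnesses

Fix a strictly increasing elementary function $g$, independent of the net, such that $g(y)>y^2$ for all $y$, and $g(k)>\max(E(k),\tau_{E(k)},2dN_k)$ for $k\ge n$. Put $h(k)=g_{2g(k)}(g(k))$.

For some constant $c$ we have $g\le F_c$ on arguments at least $3$, and so $h(k)\le F_\omega(c+2g(k))$. Hence $h\le F_{\omega+c'}$ on these arguments, for a constant $c'$.

We encode $\mathbb N_\omega$ in $\mathbb N^2$ by $m\mapsto(m,0)$ and $\omega\mapsto(0,1)$. This maps bad sequences to bad sequences.

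**Lemma 4.3.** A maximal $k$-critical reservoir $S$ is not $h(k)$-critical.

*Proof.* Suppose it is. Let $j_i=g^i(k)$, and let $\ell$ be least with $j_\ell>h(k)$. For $i<\ell$, Lemma 4.2 gives $x_i\in H(S,j_i)\setminus H(S,E(j_i))$.

Some $x_i+s$ with $s$ over $S$ lies in $U\cap H(S,k)$. So the $S$-core of $x_i$ has fewer than $N_k$ data. Replace $x_i$ by this core, capped at $\tau_{E(j_i)}<g^i(g(k))$.

For $i<i'$ we have $x_i\not\sqsubseteq x_{i'}$, since $x_{i'}$ is in the downward-closed set $H(S,E(j_i))$. Listing the data of each $x_i$ in any order and padding with zeros gives a bad sequence in $\mathbb N^{2dN_k}$. Lemma 2.3 yields $j_\ell\le g^\ell(g(k))\le h(k)$, a contradiction. ∎

**Theorem 4.4.** There is a constant $C$ such that every finite value of $\mathrm{cost}$ is at most $F_{\omega+4d+C}(n)$. Simultaneous unboundedness of UDPN is in $\mathbf F_{\omega\cdot2}$.

*Proof.* Let $k_i=h^i(n)$, and suppose $k_\ell<\mathrm{cost}(x)\le k_{\ell+1}$. Then $\{\vec0\}$ is $k_\ell$-critical. Choose a maximal $k_\ell$-critical reservoir $S_\ell$.

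Going downwards, $S_{i+1}$ is $k_i$-critical, but it is not maximal among such reservoirs, by Lemma 4.3. Choose a maximal $k_i$-critical $S_i\supsetneq S_{i+1}$.

Pick $v_i\in S_i\setminus S_{i+1}$. We may cap it at $\tau_{k_{i+1}}<h^i(k_2)$. The sequence $v_0,\dots,v_{\ell-1}$ is bad, because all vectors after $v_i$ lie in $S_{i+1}$. Lemma 2.3 in dimension $2d$ gives $k_\ell\le h_{4d}(k_2)$. Therefore
$$\mathrm{cost}(x)\le h(h_{4d}(h(h(n))))\le F_{\omega+c'+4d+1}(n).$$

By Lemma 3.2, it suffices to search for a derivation of at most this cost. Up to renaming, the search takes time elementary in the bound and the input size. ∎

## 5 $\mathbf F_{\omega\cdot2}$ Lower Bound

Fix a $\nu$PN $\mathcal N$ with initial marking $x_0$ and target $m$. Let its size $n$ also bound the number of tokens in these two markings. Write $\mathrm{dist}(x)$ for the least number of steps needed to cover $m$ from $x$. If $x\sqsubseteq y$, then $\mathrm{dist}(y)\le\mathrm{dist}(x)$.

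A *$k$-yardstick* is a marking $e$ with at most $(k+1)n$ tokens and $\mathrm{dist}(e)=k$. We use three facts.

- **(Y1)** If $k\le\mathrm{dist}(x_0)<\infty$, a $k$-yardstick exists. Take the marking at distance $k$ on a shortest covering run, and keep only the tokens needed by the rest of the run and by the target.
- **(Y2)** Yardsticks exist for only finitely many $k$, since $\sqsubseteq$ is a wqo.
- **(Y3)** Exhaustive search in space polynomial in $k+n$ decides whether $\mathrm{dist}(x_0)\le k$, and finds a $k$-yardstick if there is one.

We describe a UDPN as a program with control states, plain counters, data places, and registers (places holding at most one token). Plain tokens carry irrelevant data, which is implemented by including each transition with every admissible equality pattern. A `loop` is executed any number of times, and removing a missing token blocks. Put $B_k=2^{2^k}$.

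### 5.1 A threshold test

A *bank* consists of a copy of the places of $\mathcal N$ and a place `pool`. It is *$k$-loaded* if the copy holds a $k$-yardstick, and `pool` holds $2^{k+2}+kn$ tokens with pairwise distinct data that do not occur in the yardstick.

The following routine has its own place `heap` and its own registers `r` and `r'`.

```
LOG(Y,Z):
  move a token from pool to r
  loop { Y--; add a token with the datum of r to heap }
  loop { move a token from pool to r'
         loop { remove two tokens with the datum of r from heap
                add one token with the datum of r' to heap }
         discard r; move r' to r; Z++ }
  remove a token with the datum of r from heap; discard r
```

Assume `heap` is initially empty and the data in `pool` are distinct. Give weight $2^i$ to the heap tokens carrying the $i$th datum drawn, counting from $0$. The inner loop preserves total weight. So a completed call that increments $Z$ exactly $z$ times takes at least $2^z$ tokens from $Y$. If it takes exactly $2^z$, it leaves `heap` empty. Such an execution exists whenever $Y\ge2^z$ and the pool has $z+1$ tokens.

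```
CHECK:
  LOG(Y,Z1); Z1--; LOG(Z1,Z2); Z2--
  loop { Z2--; fire a transition of N in the bank,
               removing the new data it needs from pool }
  remove a renaming of m from the bank
```

**Lemma 5.1.** Start CHECK with a $k$-loaded bank, where $k\ge3$, with $Y\le2B_k^2$, and with its other places empty. It can be completed iff $Y=2B_k^2$. Every completed execution leaves $Y$, $Z_1$, $Z_2$, the heaps and the registers empty.

*Proof.* Data drawn from `pool` are new to the copy of $\mathcal N$. So the last loop simulates a genuine run of $\mathcal N$, and it needs at least $k$ iterations.

Let $z_1$ and $z_2$ be the numbers of increments of $Z_1$ and $Z_2$. Then
$$k+1\le z_2,\qquad 2^{z_2}+1\le z_1,\qquad 2^{z_1}\le Y\le2^{2^{k+1}+1}.$$
All these inequalities must be equalities, and nothing is left over.

Conversely, if $Y=2B_k^2$, the exact execution draws at most $(2^{k+1}+2)+(k+2)+kn$ data, and the pool has that many. ∎

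### 5.2 The supervisor

The net has two banks, $0$ and $1$. It also has a *supervisor*, which is a counter program with zero tests and two data places, `list` and `list'`. Each bank and each list has a *shadow*: a supervisor counter that is updated with every change in its number of tokens, also during CHECK.

Given $k$ in a counter and the index $b$ of the current bank, the supervisor does the following.

1. If $\mathrm{dist}(x_0)\le k+1$, it halts with verdict *accept*.
2. Otherwise it computes a $(k+1)$-yardstick, and blocks if there is none.
3. It removes tokens from bank $1-b$ until the shadow of that bank is zero.
4. It makes bank $1-b$ $(k+1)$-loaded. Each datum it needs is guessed into a register. It then moves the tokens of `list` to `list'` one at a time, checking that each differs from the guess, until the shadow of `list` is zero. It moves them all back and adds the guess to `list`. The data so obtained are pairwise distinct.
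5. It empties `list`, its register and its scratch counters, increments $k$, and halts with verdict *continue*.

Suppose $k\ge n$, bank $b$ is $k$-loaded, and bank $1-b$ holds at most $2^{k+2}+3kn$ tokens. By (Y3) and the usual simulation of Turing machines by counters, the supervisor then executes at most $2^{k^c}$ instructions, for an absolute constant $c$. The sum of its counters also stays below $2^{k^c}$, including during a subsequent CHECK. Fix $k_0=n+O(1)$ such that $2\cdot2^{k^c}<B_k$ for all $k\ge k_0$.

### 5.3 Simulating zero tests

Add a counter `free` to the supervisor. Every increment takes a token from `free`, and every decrement returns one. The sum $\Sigma$ of the supervisor's counters, including `free`, is thus preserved.

To test a counter $z_0$ for zero, list the other supervisor counters as $z_1,\dots,z_r$ and execute:

```
TEST:
  fuel--
  for i = 0,...,r-1:  loop { z[i+1]--; z[i]++; Y++ }    (forward moves)
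  for i = r-1,...,0:  loop { z[i]--; z[i+1]++; Y++ }    (backward moves)
```

There are at most $\Sigma-z_0$ forward moves and at most $\Sigma$ backward moves. So $Y$ gains at most $2\Sigma$. It gains exactly $2\Sigma$ iff $z_0=0$ and all loops are exhaustive, in which case the counters are restored. The nonzero branch of a test is simulated by a decrement followed by an increment.

A *dummy test* is a test of a counter that the supervisor never increments. One is placed before every supervisor instruction. A *stage* of the net consists of four phases.

1. Two loops move tokens from a counter `nextfree` to `free`, and from a counter `nextfuel` to `fuel`.
2. The supervisor runs, followed by any number of dummy tests. Every forward move also increments `nextfuel`. Every forward move outside the first test of the stage also increments `nextfree`.
3. CHECK runs on bank $b$.
4. On verdict *accept*, the net marks a place `acc` and stops. On verdict *continue*, it flips $b$ and starts a new stage.

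A *$k$-start* is a marking at the beginning of a stage in which:

- bank $b$ is $k$-loaded, and the other bank holds at most $2^{k+2}+3kn$ tokens;
- the supervisor stores $k$, and its shadows are correct;
- $\Sigma+\mathtt{nextfree}=B_k$ and $\mathtt{nextfuel}=B_k$;
- all remaining places, except `free` and the control, are empty.

**Lemma 5.2.** Consider the runs from a $k$-start, where $k\ge k_0$.

(a) Every run spends finitely many steps in the stage.

(b) A run that completes the stage either marks `acc`, and then $\mathrm{dist}(x_0)\le k+1$, or reaches a $(k+1)$-start.

(c) If $\mathrm{dist}(x_0)<\infty$, some run completes the stage.

*Proof.* (a) Every supervisor instruction and every test consumes `fuel`. Every other loop decreases a place that it does not refill.

(b) After phase 1, both $\Sigma$ and `fuel` are at most $B_k$. Hence $Y\le2B_k^2$ after phase 2. Even if its tests are wrong, the supervisor does not touch bank $b$, nor any place of CHECK other than $Y$. So Lemma 5.1 applies, and completing CHECK forces $Y=2B_k^2$.

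It follows that phase 1 emptied `nextfree` and `nextfuel`, that exactly $B_k$ tests were made, and that each test was correct and restored the counters. The supervisor was therefore simulated faithfully, and its verdict is right.

On verdict *continue*, bank $1-b$ is $(k+1)$-loaded. Each test made $B_k$ forward moves, so
$$\mathtt{nextfuel}=B_k^2=B_{k+1},\qquad \Sigma+\mathtt{nextfree}=B_k+B_k(B_k-1)=B_{k+1}.$$
Bank $b$ holds at most $2^{k+2}+3(k+1)n$ tokens, since CHECK fired $k$ transitions of $\mathcal N$. Lemma 5.1 gives the remaining conditions of a $(k+1)$-start.

(c) Execute phase 1 and all tests exhaustively. The supervisor does not block, by (Y1). The choice of $k_0$ ensures that `fuel` and `free` suffice. Spend the remaining `fuel` on dummy tests, and apply Lemma 5.1. ∎

**Theorem 5.3.** From an instance of $\nu$PN coverability, one can compute in elementary time an initialized UDPN with a place `acc` such that all runs are finite, and `acc` can be marked iff the instance is positive.

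*Proof.* If $\mathrm{dist}(x_0)\le k_0$, output a trivial positive instance. If not, and there is no $k_0$-yardstick, output a trivial negative instance; this is correct by (Y1). Otherwise output the net above with a $k_0$-start, which has elementary size.

By Lemma 5.2(b), marking `acc` implies $\mathrm{dist}(x_0)<\infty$. Conversely, if $\mathrm{dist}(x_0)<\infty$, then parts (b) and (c) let us complete stages until $k+1\ge\mathrm{dist}(x_0)$, and that stage marks `acc`.

By parts (a) and (b), an infinite run would pass through $k$-starts for all $k\ge k_0$. This contradicts (Y2). ∎

## 6 Applications

**Theorem 6.1.** Coverability, termination, boundedness, place boundedness and simultaneous unboundedness of UDPN are $\mathbf F_{\omega\cdot2}$-complete.

*Proof.* For the upper bounds we reduce to Theorem 4.4. Place boundedness is the complement of a special case, and boundedness is tested place by place. For termination, add a place that receives a token at every step. Steps are finitely branching up to renaming, so by König's lemma this place is bounded iff the net terminates. For coverability, add a transition that consumes the target and enables the pumping of a new place.

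Coverability is hard by Theorems 2.1 and 5.3. The net of Theorem 5.3 terminates, so it is bounded. Add a transition that reads `acc` and puts a token in a new place $p$. Then marking `acc` is equivalent to each of nontermination, unboundedness, and unboundedness of $p$. ∎

The bound of Theorem 4.4 does not depend on the initial marking. With Lemma 3.1(c), this gives a little more.

**Corollary 6.2.** The $\sqsubseteq$-minimal markings from which $P$ is simultaneously unbounded have at most $F_{\omega+4d+O(1)}(n)$ tokens, and they can be computed.

## 7 Concluding Remarks

We have determined the complexity of coverability and of selective unboundedness for unordered data Petri nets. Fresh name creation makes no difference to the complexity of coverability, although it makes place boundedness undecidable. The upper bound shows where the difference lies: a loop of a UDPN must restore its data, and its effect can be averaged over them.

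Two questions are left open. We have not determined the exact level of the hierarchy for a fixed number of places. Nor have we treated place width boundedness, which concerns the number of distinct data in a place and is shown decidable in [5].
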